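\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title{Fusions of distance-regular graphs with classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fusion of a distance-regular graph is an association scheme obtained by merging distance relations. We determine the fusions of the Grassmann graphs, the dual polar and half dual polar graphs, and the bilinear, alternating, quadratic and Hermitian forms graphs, for all finite fields and all diameters. We do the same for every distance-regular graph with classical parameters $(d,b,\alpha,\beta)$ such that $b\neq1$ and $d\geq12$. Non-trivial fusions occur only if $\alpha=0$ and $\beta\in\{1,b\}$. Along the way, we show that in a Grassmann graph or a forms graph, every non-empty and non-complete union of distance graphs has $d+1$ distinct eigenvalues.

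\medskip\noindent
\emph{Keywords:} association schemes, fusion schemes, distance-regular graphs, classical parameters, strongly regular graphs

\noindent\emph{AMS subject classification:} 05E30
\end{abstract}

\section{Introduction}

The distance relations of a distance-regular graph with diameter $d$ form an association scheme. A partition of the distances $1,\ldots,d$ is called a \emph{fusion} if merging the relations in each part gives an association scheme again. The partition with one part and the discrete partition are the \emph{trivial} fusions.

The problem of finding all fusions of the classical association schemes has its origin in the study of maximal permutation groups by Kaluzhnin, Klin, Ustimenko and others; see the survey \cite{FKM}. Bannai \cite{Ban} approached it through eigenmatrices. Muzychuk showed that the Johnson scheme $J(n,d)$ has only trivial fusions for $n\geq3d+4$ \cite{MuzJ}, and he determined the fusions of the Hamming schemes over at least four symbols \cite{MuzH}. Eberhard and Muzychuk \cite{EM} dealt with tensor powers of large Johnson schemes.

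Johnson and Hamming graphs have classical parameters $(d,b,\alpha,\beta)$ with $b=1$. Most of the known families of distance-regular graphs with unbounded diameter have classical parameters with $b\neq1$; see Table~\ref{tab}. Here Ivanov, Muzychuk, and Ustimenko \cite{IMU} discovered a new family of distance-regular graphs by fusing relations of the symplectic dual polar graphs. The eigenvalues of a single distance graph were compared by Brouwer and Fiol \cite{BF}, for distance $d$, and by Brouwer, Cioab\u{a}, Ihringer, and McGinnis \cite{BCIM}. To our knowledge, there has been no classification of the fusions of these families for all fields and diameters, and none for arbitrary graphs with classical parameters.

We obtain such a classification from the Bannai-Muzychuk criterion. Van Dam, Koolen, and Xiong \cite{DKX} applied this criterion to two rows of an eigenmatrix at a time, and showed that information about pairs can force every partition to be a fusion. We use pairs for the opposite purpose. Two idempotents can be merged only if the difference of their rows sums to zero on every part of the partition. We will show that, for suitable pairs, this difference has hardly any vanishing subsums. One idempotent is then left on its own, and that idempotent determines the entire scheme.

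The following two constructions are known.

\begin{exam}\label{ex:U}
Let $\alpha=0$ and $\beta=b$, as in the dual polar graphs $B_d(q)$ and $C_d(q)$. Then
\[\pi_U=\{\{1,2\},\{3,4\},\ldots\},\]
with last part $\{d\}$ if $d$ is odd, is a fusion. This is the construction of \cite{IMU}.
\end{exam}

\begin{exam}\label{ex:bip}
Let $\alpha=0$ and $\beta=1$, as in the dual polar graphs $D_d(q)$. Such a graph is bipartite, and
\[\pi_H=\{\{1,3,5,\ldots\},\{2\},\{4\},\ldots\},\qquad \pi_K=\{\{1,3,5,\ldots\},\{2,4,\ldots\}\}\]
are fusions. They coincide if $d=3$.
\end{exam}

The third example shows that for small diameter, the eigenmatrix may allow other fusions.

\begin{exam}\label{ex:small}
The classical parameters $(4,2,1,13)$ give the intersection array $\{195,168,120,48;1,6,28,120\}$. The column of the eigenmatrix for distance $3$ has entries $23400,-120,-120,76,-120$. Hence $\{\{1,2,4\},\{3\}\}$ would be a fusion of a graph with these parameters. We do not claim that such a graph exists.
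\end{exam}

Our main result, Theorem~\ref{thm:main}, says that Examples \ref{ex:U} and \ref{ex:bip} are the only non-trivial fusions of the graphs in Table~\ref{tab}, and also of all other graphs with classical parameters, $b\neq1$, and $d\geq12$.

Section~\ref{sec:pre} contains the background. In Section~\ref{sec:pairs}, we compute the difference of two consecutive rows of the eigenmatrix. In Section~\ref{sec:padic}, we use its $p$-adic valuations to settle all families except the dual polar graphs, which are the subject of Section~\ref{sec:polar}. Section~\ref{sec:large} is about arbitrary classical parameters. We collect the results in Section~\ref{sec:main}, and describe what remains open in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:pre}

\subsection{Distance-regular graphs}

Our reference for this subsection is \cite{BCN}. Let $\Gamma$ be a distance-regular graph on $v$ vertices, with diameter $d\geq3$, valency $k$, and intersection numbers $a_i,b_i,c_i$, where $a_i+b_i+c_i=k$. The distance-$i$ matrix $A_i$ has row sum $k_i$, where $k_ic_i=k_{i-1}b_{i-1}$. It is a polynomial in $A_1$ of degree $i$ with leading coefficient $1/(c_1\cdots c_i)$.

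Let $E_0,\ldots,E_d$ be the minimal idempotents of the Bose-Mesner algebra, with $vE_0$ the all-ones matrix, and let $m_j$ be the rank of $E_j$. The eigenmatrix $P$ is defined by $A_iE_j=P_{ji}E_j$. We write $\theta_j=P_{j1}$ and $u_{ji}=P_{ji}/k_i$. Then $vE_j=m_j\sum_iu_{ji}A_i$, and
\begin{align}
\theta_jP_{ji}&=b_{i-1}P_{j,i-1}+a_iP_{ji}+c_{i+1}P_{j,i+1},\label{eq:recP}\\
\theta_ju_{ji}&=c_iu_{j,i-1}+a_iu_{ji}+b_iu_{j,i+1},\label{eq:recu}
\end{align}
where terms with an index outside $\{0,\ldots,d\}$ are omitted.

\subsection{Fusions}

For $T\subseteq\{1,\ldots,d\}$, let $\Gamma_T$ be the graph with adjacency matrix $A_T=\sum_{i\in T}A_i$. It has valency $k_T=\sum_{i\in T}k_i$ and eigenvalues $P_{jT}=\sum_{i\in T}P_{ji}$. We call $T$ \emph{proper} if it is neither empty nor equal to $\{1,\ldots,d\}$. For $j,j'\geq1$, we say that $T$ \emph{separates} $j$ and $j'$ if $P_{jT}\neq P_{j'T}$. Since $P_{j1}+\cdots+P_{jd}=-1$ for $j\geq1$, a set and its complement separate the same pairs.

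The \emph{Bannai-Muzychuk criterion} \cite{Ban} (see also \cite[Section~2.2]{DKX}) reads as follows. A partition $\pi$ of $\{1,\ldots,d\}$ is a fusion if and only if there is a partition $\rho$ of $\{1,\ldots,d\}$ with equally many parts, such that no part of $\pi$ separates two elements of the same part of $\rho$. In that case, the minimal idempotents of the fusion scheme are $E_0$ and the sums $\sum_{j\in J}E_j$ with $J\in\rho$. The letter $\rho$ will always denote the partition that belongs to a fusion $\pi$ in this way.

\begin{lemma}\label{lem:isolated}
Let $\pi$ be a fusion and let $J\in\rho$. Then $i\mapsto\sum_{j\in J}m_ju_{ji}$ is constant on each part of $\pi$. In particular, if $\{j\}\in\rho$ and $u_{j1},\ldots,u_{jd}$ are distinct, then $\pi$ is discrete.
\end{lemma}

\begin{proof}
The matrix $\sum_{j\in J}E_j$ is a linear combination of $I$ and the $A_T$ with $T\in\pi$.
\end{proof}

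\subsection{Classical parameters}

Let $[i]=(b^i-1)/(b-1)$, and let $\gs{n}{h}$ be the Gaussian binomial coefficient with base $b$. For $0\leq h\leq n$ this is an integer polynomial in $b$ with constant term $1$, and otherwise it is zero. We recall the standard identities
\begin{equation}\label{eq:gauss}
\prod_{l=0}^{n-1}(1+b^lx)=\sum_hb^{\binom h2}\gs nh x^h,\qquad
\gs di=\sum_{g+h=i}b^{g(j-h)}\gs jh\gs{d-j}g .
\end{equation}

From now on, $\Gamma$ has \emph{classical parameters} $(d,b,\alpha,\beta)$, which means that
\[b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]),\]
and we assume that $b\neq1$. By \cite[Prop.~6.2.1, Cor.~8.4.2]{BCN}, $b$ is then an integer with $|b|\geq2$, and the idempotents can be ordered such that
\[\theta_j=[d-j](\beta-\alpha[j])-[j].\]

Suppose that $b\geq2$. As $\alpha(b+1)=c_2-b-1$ is an integer, $c_3>0$, and $c_d\leq k$, we have
\begin{equation}\label{eq:range}
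\alpha=0\ \text{ or }\ \alpha\geq\frac1{b+1},\qquad\text{and}\qquad\beta\geq1+\alpha[d-1].
\end{equation}
It follows that $\theta_0>\theta_1>\cdots>\theta_d$. If $b\leq-2$, then $c_2>0$ gives $\alpha<-1$.

For $\alpha\neq0$, we define $\zeta=1+(b-1)\beta/\alpha$, so that
\begin{equation}\label{eq:zeta}
\beta-\alpha[l]=\alpha(\zeta-b^l)/(b-1).
\end{equation}
Table~\ref{tab} is taken from \cite[Table~6.1]{BCN}, with the twisted Grassmann graphs of Van Dam and Koolen \cite{DK} added.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
graphs & $b$ & $\alpha$ & \\
\hline
Grassmann, twisted Grassmann & $q$ & $q$ & $\zeta=q^e$, $e\geq d$\\
half dual polar, Ustimenko & $q^2$ & $q^2+q$ & $\zeta=q^{2d\pm1}$\\
$E_{7,7}(q)$, $d=3$ & $q^4$ & $q^4+q^3+q^2+q$ & $\zeta=q^9$\\
bilinear forms & $q$ & $b-1$ & $\zeta=q^e$, $e\geq d$\\
alternating forms, quadratic forms & $q^2$ & $b-1$ & $\zeta=q^{2d\pm1}$\\
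Hermitian forms & $-q$ & $b-1$ & $\zeta=-(-q)^d$\\
affine $E_6(q)$, $d=3$ & $q^4$ & $b-1$ & $\zeta=q^9$\\
dual polar, Hemmeter & $q$ & $0$ & $\beta=q^e$, $e\in\{0,\frac12,1,\frac32,2\}$\\
\hline
\end{tabular}
\caption{Families with classical parameters; $q$ is a prime power.}\label{tab}
\end{table}

Given a prime $p$ dividing $b$, we let $\nu$ be the $p$-adic valuation on $\mathbb Q$, scaled such that $\nu(b)=1$. Both $b-1$ and the non-zero Gaussian binomial coefficients have valuation $0$. If one term of a sum has smaller valuation than all others, then the sum has that valuation, and so it is not zero.

\section{Pairs of idempotents}\label{sec:pairs}

We encode row $j$ of $P$ by the polynomial $R_j(x)=\sum_iP_{ji}x^i$. Its factorization is a known generating function for the dual $q$-Hahn polynomials; cf.~\cite[Section~14.7]{KLS}. We include a proof in terms of classical parameters.

\begin{lemma}\label{lem:rows}
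For $0\leq j\leq d$, we have
\[R_j(x)=\prod_{l=0}^{j-1}(1-b^lx)\sum_{g=0}^{d-j}K_{jg}x^g,\qquad
K_{jg}=b^{\binom g2}\gs{d-j}g\prod_{l=0}^{g-1}\frac{\beta-\alpha[j+l]}{1+\alpha[l]}.\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $F_j$, and define a linear map $D$ by $Dx^i=c_ix^{i-1}-b_ix^i$. By \eqref{eq:recP}, $R_j$ is the only polynomial $F$ of degree at most $d$ with $F(0)=1$ and $(1-x)DF=(\theta_j-k)F$. We show by induction on $j$ that $F_j$ satisfies this equation, whether or not the parameters belong to a graph. For $j=0$ we have $K_{0i}=k_i$, and hence $DF_0=0$.

Let $j\geq1$, and let primes refer to the parameters $(d-1,b,\alpha,(\beta-\alpha)/b)$. Put $y=bx$. Then $c_i'=c_i$, $b_{i+1}=b^2b_i'$, $\theta_j=b\theta'_{j-1}-1$, and $F_j(x)=(1-x)F'_{j-1}(y)$. Moreover,
\begin{equation}\label{eq:const}
b_i+c_{i+1}-b^{-1}b_{i+1}-bc_i=k-\theta_1,
\end{equation}
as is seen by expanding the left-hand side in powers of $[i]$. Therefore
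\[D((1-x)y^i)=bc_iy^{i-1}-(b_i+c_{i+1})y^i+bb_i'y^{i+1}=b(1-y)D'y^i-(k-\theta_1)y^i,\]
where $D'$ acts on polynomials in $y$. By induction, $DF_j$ equals $F'_{j-1}(y)$ times $b(\theta'_{j-1}-k')-k+\theta_1=\theta_j-k$, as required.
\end{proof}

Taking $j=1$ and using \eqref{eq:const}, we find the well-known formulas
\begin{equation}\label{eq:row1}
u_{1i}=b^{-i}\,\frac{b_i-bc_i}{k},\qquad u_{1i}-u_{1,i+1}=b^{-i}\Big(1-\frac{\theta_1}k\Big).
\end{equation}
So the numbers $u_{1i}$ are distinct, and they are decreasing if $b\geq2$. Lemma~\ref{lem:isolated} now gives the following.

\begin{lemma}\label{lem:first}
If a part of a fusion $\pi$ separates $1$ from each of $2,\ldots,d$, then $\pi$ is discrete.
\end{lemma}

The difference of two consecutive rows factors in the same way as the rows do.

\begin{lemma}\label{lem:diff}
For $0\leq j\leq d-1$, we have
\[R_j(x)-R_{j+1}(x)=(\theta_j-\theta_{j+1})\,x\prod_{l=0}^{j-1}(1-b^lx)\sum_{g=0}^{d-j-1}L_{jg}x^g,\]
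where
\[L_{jg}=b^{\binom g2}\gs{d-j-1}g\prod_{l=1}^{g}\frac{\beta-\alpha[j+l]}{1+\alpha[l]}.\]
\end{lemma}

\begin{proof}
Let $n=d-j$, and note that
\begin{equation}\label{eq:gap}
\theta_j-\theta_{j+1}=b^{n-1}(\beta-\alpha[j])+b^j(1+\alpha[n-1]).
\end{equation}
By Lemma~\ref{lem:rows}, we must show that $K_{jg}-K_{j+1,g}+b^jK_{j+1,g-1}=(\theta_j-\theta_{j+1})L_{j,g-1}$ for $1\leq g\leq n$. The left-hand side is $b^{g-1}L_{j,g-1}/[g]$ times
\[[n](\beta-\alpha[j])-[n-g](\beta-\alpha[j+g])+b^{j+1-g}[g](1+\alpha[g-1]).\]
We substitute $[n]=[n-g]+b^{n-g}[g]$ and $[j+g]=[j]+b^j[g]$, and use that $b^{g-1}[n-g]+[g-1]=[n-1]$. The expression then becomes $b^{1-g}[g]$ times \eqref{eq:gap}.
\end{proof}

\begin{cor}\label{cor:last}
Every proper set separates $d-1$ and $d$.
\end{cor}

\begin{proof}
By passing to the complement, we may assume that the set does not contain $1$. By Lemma~\ref{lem:diff} and \eqref{eq:gauss}, $(P_{d-1,i}-P_{di})/(\theta_{d-1}-\theta_d)$ has valuation $\binom{i-1}2$, for any prime dividing $b$. These valuations are distinct for $i\geq2$.
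\end{proof}

\section{Grassmann graphs and forms graphs}\label{sec:padic}

For most of the known families, the argument of Corollary~\ref{cor:last} extends to all pairs.

\begin{thm}\label{thm:padic}
Let $\alpha\neq0$. Suppose that for some prime dividing $b$ we have $\nu(\zeta)>d-1$, and either $\alpha=b-1$ or $\nu(\alpha)>0$. Then $\Gamma_T$ has $d+1$ distinct eigenvalues for every proper set $T$. In particular, $\Gamma$ has only trivial fusions.
\end{thm}

\begin{proof}
By \eqref{eq:zeta}, $\nu(\beta-\alpha[l])=\nu(\alpha)+l$ for $0\leq l\leq d-1$, and by \eqref{eq:gap},
\[(b-1)(\theta_j-\theta_{j+1})=\alpha\zeta b^{d-j-1}-(\alpha+1-b)b^j.\]
If $\alpha=b-1$, then $1+\alpha[l]=b^l$ and $\nu(\theta_j-\theta_{j+1})=\nu(\zeta)+d-j-1$. In this case we put $e_l=0$. If $\nu(\alpha)>0$, then $\nu(1+\alpha[l])=0$ and $\nu(\theta_j-\theta_{j+1})=j$. In this case we put $e_l=l+\nu(\alpha)$. In both cases,
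\[\nu(L_{jg})=\sum_{l=1}^g(j+l-1+e_l).\]
The coefficient of $x^h$ in $\prod_{l<j}(1-b^lx)$ has valuation $0+1+\cdots+(h-1)$ for $h\leq j$. The sequence
\[0,\ 1,\ \ldots,\ j-1,\ j+e_1,\ j+1+e_2,\ \ldots\]
is strictly increasing. Hence, in the coefficient of $x^n$ in $\prod_{l<j}(1-b^lx)\sum_gL_{jg}x^g$, the term with $h=\min(n,j)$ has smaller valuation than all others. Lemma~\ref{lem:diff} thus shows that for $0\leq j,n\leq d-1$, the valuation of $P_{j,n+1}-P_{j+1,n+1}$ is
\[f_n(j)=\nu(\theta_j-\theta_{j+1})+\binom n2+\sum_{l=1}^{n-j}e_l .\]
For fixed $j$, this is strictly increasing in $n\geq1$.

Suppose first that $1\notin T$, and let $n+1=\min T$. Then $P_{jT}-P_{j+1,T}$ has valuation $f_n(j)$. If $\alpha=b-1$, then $f_n$ is strictly decreasing in $j$. If $\nu(\alpha)>0$, then $f_n(j+1)-f_n(j)$ equals $1-e_{n-j}<0$ for $j<n$, and it equals $1$ for $j\geq n$. Either way, on any interval of integers the minimum of $f_n$ is attained only once. It follows that $P_{jT}-P_{j'T}=\sum_{h=j}^{j'-1}(P_{hT}-P_{h+1,T})$ is non-zero for all $j<j'$.

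If $1\in T$, then we apply this to the complement of $T$, and find that $P_{1T},\ldots,P_{dT}$ are distinct. They differ from $P_{0T}$ because $\Gamma_T$ is connected.

Finally, if a fusion has at least two parts, then $\rho$ must be discrete, and hence so is the fusion.
\end{proof}

All graphs in Table~\ref{tab} with $\alpha\neq0$ satisfy the assumptions of Theorem~\ref{thm:padic}, for the prime dividing $q$.

\section{Dual polar graphs}\label{sec:polar}

In this section $\alpha=0$. Then $b\geq2$, and $\beta=a_1+1$ is a positive integer. By Lemma~\ref{lem:rows} and \eqref{eq:gauss}, we have $u_{di}=(-\beta)^{-i}$, and $R_j=(1-x)S_j$ for $j\geq1$, where
\[S_j(x)=\prod_{l=1}^{j-1}(1-b^lx)\prod_{l=1}^{d-j}(1+tb^lx)=\sum_{i=0}^{d-1}S_{ji}x^i,\qquad t=\beta/b.\]
Thus $P_{ji}=S_{ji}-S_{j,i-1}$. If $\chi$ is the characteristic function of $T$, then
\begin{equation}\label{eq:abel}
P_{jT}-P_{j'T}=\sum_{i=1}^{d-1}\epsilon_i(S_{ji}-S_{j'i}),\qquad\epsilon_i=\chi(i)-\chi(i+1).
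\end{equation}
Let $s_i=b^{\binom{i+1}2}\gs{d-1}i$. Then $S_{1i}=t^is_i$ and $S_{di}=(-1)^is_i$, and for $1\leq i\leq d-1$,
\begin{equation}\label{eq:growth}
\frac{s_i}{s_{i-1}}=\frac{b^i[d-i]}{[i]}>b^{d-i}-1.
\end{equation}

\begin{lemma}\label{lem:middle}
If $2\leq j\leq d-1$ and $1\leq i\leq d-1$, then $|S_{ji}|\leq b^{1-i}\max(1,t)^is_i$. For $i=1$ the inequality is strict.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the $i$-th elementary symmetric function, so that $s_i=\sigma_i(b,\ldots,b^{d-1})$. Then $|S_{ji}|/\max(1,t)^i$ is at most
\begin{align*}
\sigma_i(b,\ldots,b^{j-1},b,\ldots,b^{d-j})&\leq\sigma_i(b,b,b^2,\ldots,b^{d-2})\\
&=b^{-i}\sigma_i(b^2,b^2,b^3,\ldots,b^{d-1})\leq b^{1-i}s_i,
\end{align*}
and the last inequality is strict for $i=1$.
\end{proof}

For small $\beta$, the last row is the dominant one.

\begin{lemma}\label{lem:smallbeta}
Let $\beta\leq b$. Every proper set $T$ separates $d$ from each of $2,\ldots,d-1$. If $\beta<b$, then it also separates $d$ from $1$.
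\end{lemma}

\begin{proof}
We may assume that $M=\max T\leq d-1$. Let $j$ be one of the indices in the statement, and put $\Delta_i=(-1)^i(S_{di}-S_{ji})$. Then $0<\Delta_i<2s_i$ for $1\leq i\leq d-1$. In \eqref{eq:abel} we have $\epsilon_M=1$, $\epsilon_{M-1}\leq0$, and $\epsilon_i=0$ for $i>M$. So
\[(-1)^M(P_{dT}-P_{jT})\geq\Delta_M-\sum_{i=1}^{M-2}\Delta_i.\]
We claim that this is positive, which is clear for $M\leq2$.

Let $M\geq3$ and $C=(b-1)(b^2-1)\geq3$. By \eqref{eq:growth}, $s_M>Cs_{M-2}$, and $s_i>7s_{i-1}$ for $i\leq M-2$. Hence the sum is less than $\frac7{3C}s_M\leq\frac79s_M$, and for $M=3$ it is less than $\frac23s_M$. If $j\geq2$, or if $j=1$ and $b=2$ (so that $t=\frac12$), then $\Delta_M\geq(1-2^{1-M})s_M$, which suffices. If $j=1$ and $b\geq3$, then $\Delta_M\geq(1-t)s_M\geq s_M/b>\frac7{3C}s_M$.
\end{proof}

For large $\beta$, the first row takes over.

\begin{lemma}\label{lem:largebeta}
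Let $\beta\geq b+2$, or let $\beta=b+1$ and $d\geq6$. Then $P_{1i}>P_{ji}$ for $1\leq i\leq d-1$ and $2\leq j\leq d$.
\end{lemma}

\begin{proof}
As $\theta_1>\theta_j$, we may assume that $i\geq2$. With $\Delta_i=S_{1i}-S_{ji}$, we have to show that $\Delta_i>\Delta_{i-1}$.

First let $j=d$, so that $\Delta_i=(t^i-(-1)^i)s_i$. For odd $i$, the claim follows from $t>1$ and $s_i>s_{i-1}$. For even $i$, it suffices by \eqref{eq:growth} that
\[(t-1)(b^{d-i}-1)(1+t+\cdots+t^{i-1})\geq1+t^{i-1}.\]
If $i\leq d-2$ or $\beta\geq b+2$, then $(t-1)(b^{d-i}-1)\geq1$, and this holds. Otherwise $i=d-1\geq6$ and $t=1+1/b\leq\frac32$. Then $(t-1)(b-1)\geq\frac12$ and $t+t^{i-3}+t^{i-2}\geq1+t^{i-1}$, so it holds again.

Next let $j\leq d-1$. By Lemma~\ref{lem:middle}, it suffices that $r=ts_i/s_{i-1}$ exceeds $(1+b^{2-i})/(1-b^{1-i})$. This bound is at most $4$ for $i=2$, at most $2$ for $i=3$, and at most $\frac32$ for $i\geq4$. By \eqref{eq:growth}, we always have $r>t(b-1)\geq\frac32$. For $i=3$ we have $r>2$, because $\beta\geq b+2$ or $d\geq6$. For $i=2$ and $d\geq4$ we have $r\geq tb^2>4$. This leaves $i=j=2$ and $d=3$, where $S_1-S_2=b(\beta+1)x(1+\beta x)$, so that $\Delta_2=\beta\Delta_1>\Delta_1$.
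\end{proof}

\begin{thm}\label{thm:polar}
Let $\alpha=0$, and suppose that $\beta\neq b+1$ or $d\geq6$. The non-trivial fusions of $\Gamma$ are $\pi_U$ if $\beta=b$, and $\pi_H$ and $\pi_K$ if $\beta=1$. For other $\beta$ there are none.
\end{thm}

\begin{proof}
Let $\pi$ be a non-trivial fusion. If $\beta>b$, then Lemma~\ref{lem:largebeta} shows that a part not containing $d$ separates $1$ from all other indices, contrary to Lemma~\ref{lem:first}. If $1<\beta<b$, then $\{d\}\in\rho$ by Lemma~\ref{lem:smallbeta}. This contradicts Lemma~\ref{lem:isolated}, because the $u_{di}$ are distinct.

Let $\beta=b$. Then $S_{d+1-j}(x)=S_j(-x)$. For $U\in\pi_U$, the number $P_{jU}$ involves only even coefficients of $S_j$. So $\pi_U$ is a fusion, and its idempotents correspond to the $\lceil d/2\rceil$ sets $\{j,d+1-j\}$.

Now consider $\pi$. By Lemmas \ref{lem:smallbeta} and \ref{lem:isolated}, we have $\{1,d\}\in\rho$. For $T\in\pi$, \eqref{eq:abel} therefore gives $\sum_{i\text{ odd}}\epsilon_is_i=0$. The $s_i$ have distinct valuations, so $\epsilon_i=0$ for all odd $i\leq d-1$. This means that $T$ is a union of parts of $\pi_U$. On the relation given by $U\in\pi_U$, the entries of $E_1+E_d$ equal $(m_1+m_d)P_{1U}/(vk_U)$. Here $P_{1U}/k_U$ is a weighted mean of the $u_{1i}$ with $i\in U$. As the $u_{1i}$ are decreasing, different parts $U$ give different entries. Hence $\pi=\pi_U$ by Lemma~\ref{lem:isolated}.

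Finally, let $\beta=1$. Then $R_{d-j}(x)=R_j(-x)$. For $1\leq j\leq d-1$ we have $R_j=(1-x^2)S_j'$, where $S'_j$ is the polynomial $S_j$ with $d$ replaced by $d-1$ and $t$ by $1$. In particular, the odd coefficients of these $R_j$ sum to zero. So $\pi_H$ is a fusion, with idempotents given by $\{d\}$ and the sets $\{j,d-j\}$. Also $\pi_K$ is a fusion, as it describes a complete bipartite graph.

We claim that
\begin{equation}\label{eq:bip}
P_{1i}>0\quad\text{and}\quad P_{1i}>P_{ji}\qquad(1\leq i\leq d-2,\ 2\leq j\leq d-2).
\end{equation}
Indeed, $P_{ji}=S'_{ji}-S'_{j,i-2}$, and $S'_{1i}>3S'_{1,i-2}$ by \eqref{eq:growth}. This gives the first inequality. Lemma~\ref{lem:middle}, which is just a statement about polynomials, shows that $\Delta_i=S'_{1i}-S'_{ji}$ satisfies $0<\Delta_i<2S'_{1i}$, and that $\Delta_i\geq\frac34S'_{1i}>\Delta_{i-2}$ for $i\geq3$. This gives the second.

By Lemma~\ref{lem:smallbeta} we have $\{d\}\in\rho$, so each part of $\pi$ consists of numbers of equal parity. If the odd numbers are not all in one part, then there is an odd part $T\subseteq\{1,\ldots,d-2\}$. Since $P_{d-1,T}=-P_{1T}$ and $P_{dT}=-k_T$, it follows from \eqref{eq:bip} that $T$ separates $1$ from all other indices, which is impossible. So the odd numbers form one part.

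If $\pi\neq\pi_K$, then there is an even part contained in $\{2,\ldots,d-2\}$. By \eqref{eq:bip}, the part of $\rho$ containing $1$ lies in $\{1,d-1\}$. Because $u_{d-1,i}=u_{1i}$ for even $i$, Lemma~\ref{lem:isolated} shows that all even parts are singletons. Thus $\pi=\pi_H$.
\end{proof}

\section{Large diameter}\label{sec:large}

For an arbitrary graph with $\alpha\neq0$, we have no information about the valuations of $\alpha$ and $\zeta$. We compare rows by size instead.

\subsection{Positive base}

Let $b\geq2$ and $\alpha>0$. For $0\leq l\leq d-1$, we define
\[\eta_l=\frac{1+\alpha[l]}{\beta-\alpha[l]},\qquad\text{so that}\qquad k_i=\frac{b^{\binom i2}\gs di}{\eta_0\cdots\eta_{i-1}}.\]
The $\eta_l$ are increasing, $\eta_0=1/\beta$, and $\eta_{d-2}<1$ by \eqref{eq:range}. For $2\leq l\leq d-3$, \eqref{eq:range} also gives
\begin{equation}\label{eq:eta}
\eta_l<\frac{[l]+b+1}{b^l[d-1-l]}\leq\frac{1+b^{1-l}}{[d-1-l]}\leq b^{l+2-d}.
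\end{equation}

We first reduce the problem to strongly regular graphs.

\begin{prop}\label{prop:two}
Let $b\geq2$, $\alpha>0$, and $d\geq6$. Then a non-trivial fusion has exactly two parts, one containing $d-1$ and the other containing $d$.
\end{prop}

\begin{proof}
We show that $u_{1i}>u_{ji}$ for $1\leq i\leq d-2$ and $j\geq2$. By Lemma~\ref{lem:first}, every part of a non-trivial fusion then contains $d-1$ or $d$. The case $i=1$ is clear, so let $2\leq i\leq d-2$.

By \eqref{eq:row1}, $u_{1d}\geq-b^{1-d}$. Since $\theta_1<k/b$, summing the differences in \eqref{eq:row1} gives
\[u_{1i}>b^{-i}-(b+1)b^{-d}\geq\tfrac14b^{-i}.\]
On the other hand, Lemma~\ref{lem:rows} gives
\[u_{ji}=\sum_{g+h=i}\frac{b^{g(j-h)}\gs jh\gs{d-j}g}{\gs di}\cdot(-1)^hb^{-jg}\prod_{l=0}^{g-1}\frac{\beta-\alpha[j+l]}{\beta-\alpha[l]}\prod_{l=g}^{i-1}\eta_l,\]
where $h\leq j$ and $g\leq d-j$. By \eqref{eq:gauss}, the first factors are positive weights with sum $1$. The quotients in the first product lie between $0$ and $1$. Therefore $|u_{ji}|\leq\prod_{l<i}\max(b^{-2},\eta_l)$. By \eqref{eq:eta}, this is at most $b^{-2i}$ if $i\leq d-3$, and at most $b^{1-2i}$ if $i=d-2$. In both cases $|u_{ji}|\leq\frac14b^{-i}$.
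\end{proof}

In a fusion with two parts, the last two rows already show all restricted eigenvalues. These turn out to be too small.

\begin{prop}\label{prop:positive}
Let $b\geq2$, $\alpha>0$, and $d\geq12$. Then $\Gamma$ has only trivial fusions.
\end{prop}

\begin{proof}
Suppose that $\pi$ is a non-trivial fusion, so it is as in Proposition~\ref{prop:two}. Put
\[\delta=\beta-\alpha[d-1]\geq1,\qquad\Lambda=3\delta b^{\binom d2},\qquad H=(\eta_1\cdots\eta_{d-4})^{-1}.\]
By \eqref{eq:eta}, $\eta_1<\eta_2$, and $d\geq12$, we have
\begin{equation}\label{eq:H}
H>b^{\binom{d-2}2-2}\geq b^{3d+7},\qquad\eta_{d-3}<0.34.
\end{equation}

Let $T\in\pi$. For $j\geq1$ the coefficients of $R_j$ sum to zero, so $|P_{jT}|$ is at most half the sum of their absolute values. Thus
\[|P_{dT}|\leq\prod_{l=1}^{d-1}(1+b^l),\qquad|P_{d-1,T}|\leq(1+\delta)\prod_{l=1}^{d-2}(1+b^l).\]
Both bounds are less than $\Lambda$, because $\prod_{l\geq1}(1+2^{-l})<3$. By Corollary~\ref{cor:last}, each of the two parts of $\rho$ contains $d-1$ or $d$. Hence $|P_{jT}|<\Lambda$ for all $j\geq1$.

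We test $A_T$ against the matrices $B_r=\sum_i\gs{d-i}rA_i$, which are familiar from Delsarte's work on semilattices \cite{Del}. The coefficient $\gs{d-i}r$ is a polynomial of degree $r$ in $b^{-i}$, and $R_j(b^{-l})=0$ for $0\leq l<j$. So $B_rE_j=0$ for $j>r$. As $B_r$ is a polynomial of degree $d-r$ in $A_1$, we obtain
\[B_r=\frac1{c_1\cdots c_{d-r}}\prod_{j>r}(A_1-\theta_jI).\]
In particular, $B_r$ is positive semidefinite. Denote its row sum by $vN_r$. Then $N_0=1$ and $N_{r+1}=N_rc_{d-r}/(k-\theta_{r+1})$. Let
\[X_r(T)=\frac1v\tr(A_TB_r)=\sum_{i\in T}k_i\gs{d-i}r.\]
The idempotent $E_0$ contributes $k_TN_r$ to this number, and the others together contribute at most $\Lambda\tr(B_r)/v$ in absolute value. So
\begin{equation}\label{eq:moment}
|X_r(T)-k_TN_r|\leq\Lambda\gs dr.
\end{equation}

We claim that $d-2$ and $d-3$ are in the same part of $\pi$. Let $r\in\{2,3\}$, and write $vN_r=\sum_{i\leq d-r}w_i$ with $w_i=k_i\gs{d-i}r$. By \eqref{eq:H},
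\begin{equation}\label{eq:w}
\frac{w_{i-1}}{w_i}=\frac{[i]\,\eta_{i-1}}{b^{i-1}[d-r-i+1]}<\frac{0.68}{[d-r-i+1]}.
\end{equation}
For $i<d-r$ this is less than $0.23$. Summing a geometric series, we get
\begin{equation}\label{eq:N}
k_{d-r}\leq vN_r<1.89\,k_{d-r}.
\end{equation}
Moreover, $k_{d-r}\geq b^{\binom{d-3}2}\gs dr\delta H$, so $\Lambda\gs dr/(vN_r)\leq3b^{3d-6}/H<0.001$. If $T$ is the part containing $d-r$, then \eqref{eq:moment} now gives $k_T/v>1/1.89-0.001>\frac12$. Only one part can have this property, which proves the claim.

Let $U$ be the other part. It contains $d-1$ or $d$, and its further elements are at most $d-4$. Comparing terms, we see that $X_3(U)\geq\frac{[2]}{[3]}X_2(U)$. By \eqref{eq:w}, $[3]k_{d-3}<0.68k_{d-2}$, so \eqref{eq:N} shows that $\lambda=N_3/N_2$ is less than $1.3/[3]$. It follows from \eqref{eq:moment} that
\[\frac{X_2(U)}{3b}\leq\frac{[2]-1.3}{[3]}X_2(U)\leq X_3(U)-\lambda X_2(U)\leq2\Lambda\gs d3.\]
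We use \eqref{eq:moment} once more, together with $\gs d2\leq\gs d3<4b^{3d-9}$, and obtain
\begin{equation}\label{eq:upper}
k_UN_2\leq7b\Lambda\gs d3<84\,\delta\,b^{\binom d2+3d-8}.
\end{equation}

It remains to bound $k_UN_2$ from below. Both $b_{d-1}=b^{d-1}\delta$ and $c_d=[d]\delta\eta_{d-1}$ are at least $b^{d-1}\delta\eta_{d-2}$, and $k_{d-1}=b^{\binom{d-1}2}kH/(\eta_{d-3}\eta_{d-2})$. Hence
\[\frac{k_Uc_d}k\geq\frac{k_{d-1}\min(b_{d-1},c_d)}k\geq\frac{\delta b^{\binom d2}H}{\eta_{d-3}}.\]
Since $\beta>2\alpha[d-2]$, we also have
\[\frac{c_{d-1}}k=\frac{[d-1]}{[d]}\cdot\frac{\beta-\alpha[d-2]}\beta\cdot\eta_{d-2}\geq\frac{\eta_{d-3}}{2(b+1)}.\]
As $N_2\geq c_dc_{d-1}/(2k)^2$, we find that $k_UN_2\geq\delta b^{\binom d2}H/(8(b+1))$. Now \eqref{eq:upper} gives $H<672(b+1)b^{3d-8}<b^{3d+3}$, which contradicts \eqref{eq:H}.
\end{proof}

\subsection{Negative base}

For negative $b$, the intersection numbers are almost determined up to a common factor.

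\begin{prop}\label{prop:negative}
Let $b\leq-2$ and $d\geq12$. Then every proper set separates $1$ from each of $2,\ldots,d$. In particular, $\Gamma$ has only trivial fusions.
\end{prop}

\begin{proof}
Put $q=-b$ and $\gamma=-\alpha>1$. From $a_1=\beta-1+\alpha([d]-1)$ and $a_2=[2](a_1-\alpha[2])\geq0$ we get $0\leq a_1\leq\gamma(q-1)$. It follows that
\[\beta-\alpha[l]=\frac\gamma{b-1}(b^d+b^l+\kappa),\qquad1+\alpha[l]=\frac\gamma{b-1}(\kappa'-b^l),\]
where $\kappa=-2-(q+1)(a_1+1-\gamma)/\gamma$ and $\kappa'=1-(q+1)/\gamma$ satisfy $|\kappa|<q^2+1$ and $|\kappa'|<q$. With $Z=\gamma q^{2d}/(q+1)^2$, this gives
\[b_i=Z(1-b^{i-d})(1+b^{i-d}+\kappa b^{-d}),\qquad c_i=Zq^{-2d}(b^i-1)(\kappa'-b^{i-1}).\]
Let $\varepsilon=2q^{2-d}$, and note that $q\varepsilon\leq2^{-8}$. For $1\leq i\leq d-1$ we obtain
\begin{equation}\label{eq:approx}
\Big|\frac kZ-1\Big|\leq\varepsilon,\qquad
\Big|\frac{b_i}Z-1+q^{2(i-d)}\Big|\leq\varepsilon,\qquad
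\Big|\frac{c_i}Z-q^{2(i-d)-1}\Big|\leq\frac\varepsilon{q^2}.
\end{equation}
By \eqref{eq:row1}, $b^iu_{1i}=(b_i+qc_i)/k$, so $|b^iu_{1i}-1|\leq0.01$ for these $i$.

Let $j\geq2$, and put $z_i=|b^iu_{ji}|$. We claim that $z_i\leq0.51$ for $1\leq i\leq d-1$. From $\theta_j=b^{-j}b_j-[j]$, $b_j\leq k$, and $|[j]|\leq\varepsilon Z$, we get $|\theta_j|\leq(q^{-2}+2\varepsilon)Z$. This proves the claim for $i=1$. For $1\leq i\leq d-2$, \eqref{eq:approx} gives $a_i\leq k-b_i\leq(q^{-4}+2\varepsilon)Z$, and
\[b_i\geq0.935Z,\qquad q(|\theta_j|+a_i)\leq0.641Z,\qquad q^2c_i\leq0.127Z.\]
So \eqref{eq:recu} implies that $0.935z_{i+1}\leq0.641z_i+0.127z_{i-1}$. As $z_0=1$, the claim follows by induction.

With $w_i=k_iq^{-i}$, we now have
\[0.48w_i\leq(-1)^i(P_{1i}-P_{ji})\leq1.52w_i\qquad(1\leq i\leq d-1).\]
Moreover, $w_i/w_{i-1}=b_{i-1}/(qc_i)\geq0.935/0.251>3.7$ for $2\leq i\leq d-1$. Let $T$ be proper, where we may assume that $M=\max T\leq d-1$. Then
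\[(-1)^M(P_{1T}-P_{jT})\geq w_M\big(0.48-1.52\,(3.7^{-1}+3.7^{-3}+\cdots)\big)>0.\]
So $T$ separates $1$ and $j$. The last statement follows from Lemma~\ref{lem:first}.
\end{proof}

\section{The classification}\label{sec:main}

The main result is now a matter of putting the cases together.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a distance-regular graph with classical parameters $(d,b,\alpha,\beta)$, where $d\geq3$ and $b\neq1$. Suppose that $d\geq12$, or that $\Gamma$ has the parameters of a graph in Table~\ref{tab}. Then a partition $\pi$ is a non-trivial fusion of $\Gamma$ if and only if
\begin{itemize}
\item $(\alpha,\beta)=(0,b)$ and $\pi=\pi_U$, or
\item $(\alpha,\beta)=(0,1)$ and $\pi\in\{\pi_H,\pi_K\}$.
\end{itemize}
\end{thm}

\begin{proof}
If $\alpha=0$, then Theorem~\ref{thm:polar} applies, because $\beta\neq b+1$ in the last line of Table~\ref{tab}. If $\alpha\neq0$, then we use Theorem~\ref{thm:padic} for the parameters in the table, and Propositions \ref{prop:positive} and \ref{prop:negative} for $d\geq12$.
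\end{proof}

\begin{cor}
Let $\Gamma$ be as in Theorem~\ref{thm:main}, and let $T$ be proper.
\begin{enumerate}
\item[(i)] $\Gamma_T$ is strongly regular if and only if either $(\alpha,\beta)=(0,1)$ and $T\in\pi_K$, or $(\alpha,\beta)=(0,b)$, $d\leq4$, and $T\in\pi_U$.
\item[(ii)] $\Aut(\Gamma_T)=\Aut(\Gamma)$, except possibly if $(\alpha,\beta)=(0,b)$ and $T$ is a union of parts of $\pi_U$, or $(\alpha,\beta)=(0,1)$ and $T$ is a union of parts of $\pi_H$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) lists the fusions with two parts. For (ii), take the smallest matrix algebra that contains $I$, $E_0$, and $A_T$, and is closed under entrywise multiplication. It is the Bose-Mesner algebra of a fusion in which $T$ is a union of parts. Outside the stated cases this fusion is discrete, so the algebra contains $A_1$. A permutation matrix that commutes with $A_T$ commutes with the whole algebra, and hence with $A_1$. The other inclusion is clear.
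\end{proof}

\section{Final remarks and problems}\label{sec:final}

Theorem~\ref{thm:main} does not cover $b=1$, nor graphs with $d\leq11$ whose parameters are not in Table~\ref{tab}. The bound $12$ comes from rough estimates. Example~\ref{ex:small} shows that a proof based on the eigenmatrix and the inequalities \eqref{eq:range} cannot reach $d=4$. Does the conclusion hold for all $d\geq5$? For $b\geq2$ and $d\geq6$, Theorem~\ref{thm:polar} and Proposition~\ref{prop:two} leave only strongly regular fusions in which the distances $d-1$ and $d$ are in different parts.

Secondly, Monzillo and Penji\'c \cite{MP} asked when a Bose-Mesner algebra is generated by a $01$-matrix. By Theorem~\ref{thm:padic}, in the Grassmann and forms schemes every $A_T$ with $T$ proper is a generator. In the amorphic schemes of \cite{DKX} with at least three classes, none is. Which other schemes have the property that every proper union of relations is a generator?

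Finally, the valuation argument used only the factorization in Lemma~\ref{lem:diff}. It is natural to try it on the schemes of non-maximal totally isotropic subspaces of polar spaces,, which are not metric.

\end{document}
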